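\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{prob}[equation]{Problem}
\newcommand{\IG}{\mathsf{IG}}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\LR}{\mathsf{LR}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\GI}{G^{\mathsf E}}
\newcommand{\GP}{G^{\mathsf P}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\hyp}{\mathsf h}
\newcommand{\gR}{\mathscr R}
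\newcommand{\gL}{\mathscr L}
\newcommand{\gH}{\mathscr H}
\newcommand{\gD}{\mathscr D}
\newcommand{\C}{\mathcal C}
\newcommand{\sub}{\subseteq}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=12mm}

\begin{document}

\title{Maximal subgroups of free idempotent- and projection-generated semigroups, universal twistings and the Maslov index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
East, Gray, Azeef Muhammed and Ru\v{s}kuc found that the biordered set of the partition monoid encodes its twisting by floating components, and asked for an explanation. In the first part of this paper we show that, for any idempotent-generated semigroup with a completely simple minimal ideal, one maximal subgroup of the free idempotent-generated semigroup $\IG(E)$ classifies \emph{all} twistings. In the second part we determine the maximal subgroups of $\IG(E)$, and of the free projection-generated semigroup $\PG(P)$, for the monoid of Lagrangian relations on any symplectic, orthogonal or unitary space over a division ring of characteristic not~$2$. In corank at least $2$ they are the central extensions of the classical groups by the Grothendieck--Witt group and the Witt group, respectively, defined by the Maslov index. In particular, the universal covering group of $\Sp_{2r}(\mathbb R)$ arises from idempotents alone. For linear relations over any division ring $Q$, the groups are $\Z\times\GL_r(Q)$ and $\GL_r(Q)$.
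\end{abstract}

\tableofcontents

\section{Introduction}

How much of a semigroup can be recovered from its idempotents? The work of Nambooripad~\cite{Na} and Easdown \cite{Ea} gives this question a precise form. Let $E$ be the set of idempotents of a semigroup $S$, and call a pair $(e,f)\in E\times E$ \emph{basic} if $ef$ or $fe$ belongs to $\{e,f\}$. The products of basic pairs make $E$ a \emph{biordered set}, and their consequences are recorded by the \emph{free idempotent-generated semigroup}
\[
\IG(E):=\bigl\la x_e\ (e\in E)\mid x_ex_f=x_{ef}\ ((e,f)\text{ basic})\bigr\ra.
\]
If $S$ is a \emph{regular $*$-semigroup}, so that it has an involution with $aa^*a=a$, one may start instead from the set $P$ of \emph{projections} $p=p^2=p^*$. This leads to the \emph{free projection-generated semigroup} of \cite{EGMR1},
\[
\PG(P):=\bigl\la x_p\ (p\in P)\mid x_p^2=x_p,\ (x_px_q)^2=x_px_q,\ x_px_qx_p=x_{pqp}\bigr\ra.
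\]

The regular parts of these semigroups differ from $\la E\ra$ only in their maximal subgroups. For $\IG(E)$ these groups need not be free \cite{BMM}, and can in fact be arbitrary \cite{GR1}. In the first natural examples, however, they simply reproduced the subgroups of $S$. This happens for the full transformation monoid in ranks $r\leq n-2$ \cite{GR2}, and for the full linear monoid in ranks $r<n/3$~\cite{DG}. East, Gray, Azeef Muhammed and Ru\v{s}kuc \cite{EGMR} discovered that the partition monoid $\mathcal P_n$ behaves differently. In ranks $r\leq n-2$ the group in $\PG(P)$ is $\mathcal S_r$, but the group in $\IG(E)$ is $\Z\times\mathcal S_r$. The extra factor counts the floating components that are discarded when partitions are multiplied. In \cite[Section 12]{EGMR} they call for a study of other natural regular $*$-semigroups, and raise the following question.
\begin{itemize}
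\item \emph{Why should the idempotents of a monoid know about a twisting of its multiplication?}
\end{itemize}

Our first theorem answers this in general. A \emph{twisting} of $S$ with values in an abelian group~$A$ is a map $\Phi\colon S\times S\to A$ with $\Phi(a,b)+\Phi(ab,c)=\Phi(a,bc)+\Phi(b,c)$; cf.~\cite{EGMR2}. It defines a semigroup $S^\Phi$ on $A\times S$, with product $(i,a)(j,b)=(i+j+\Phi(a,b),ab)$. Twistings modulo the coboundaries $\psi(ab)-\psi(a)-\psi(b)$ form the group $H^2(S,A)$.

\begin{thm}\label{thm:hopf}
Let $S$ be an idempotent-generated semigroup with a completely simple minimal ideal (for example, a finite one), and let $e$ be an idempotent of this ideal. Let $G$ be the maximal subgroup of $\IG(E)$ containing $x_e$, let $K$ be the kernel of the natural map $G\to H_e$, and put $C:=K/[K,G]$. Then $S$ has a $C$-valued twisting $\Psi$ such that $\chi\mapsto\chi\circ\Psi$ induces an isomorphism $\operatorname{Hom}(C,A)\to H^2(S,A)$ for every abelian group $A$. In particular,
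\[
H_2(S,\Z)\cong K/[K,G].
\]
\end{thm}

We call $\Psi$ the \emph{universal twisting}. Theorem \ref{thm:hopf} suggests looking for monoids whose idempotents encode twistings much subtler than a count of components. Our main result shows that the classical groups provide them.

Let $Q$ be a division ring with involution, of characteristic not $2$, and let $\ve=\pm1$. By a \emph{space} we mean a finite-dimensional $Q$-vector space $X$ with a non-degenerate $\ve$-hermitian form. We write $\U(X)$ for its isometry group, and $X^-$ for $X$ with the form negated. A \emph{Lagrangian} is a subspace $x$ with $x=x^\perp$. The Lagrangians of $X^-\oplus X$, composed as binary relations on $X$, form a regular $*$-monoid $\LR(X)$, the monoid of \emph{Lagrangian relations}. It has one projection~$p_I$ for each totally isotropic subspace $I$, and the maximal subgroup at $p_I$ is $\U(I^\perp/I)$. We call $\dim I$ the \emph{corank} of $p_I$ and of its $\gD$-class.

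Let $\GW$ be the Grothendieck group of non-degenerate $(-\ve)$-hermitian forms over $Q$. Let $\hyp\in\GW$ be the hyperbolic plane, and let $\W:=\GW/\Z\hyp$ be the Witt group. For symplectic spaces these are the usual groups of quadratic forms. For Lagrangians $x,y,z$ put $d(x,y):=\dim x/(x\cap y)$, and let $\tau(x,y,z)\in\W$ be the Maslov index (see Subsection \ref{ss:maslov}). We will see that it lifts to a unique element $\mu(x,y,z)\in\GW$ of rank $d(x,y)+d(y,z)-d(x,z)$. Isometries are identified with their graphs, which are Lagrangians.

\begin{thm}\label{thm:main}
Let $E$ and $P$ be the idempotents and projections of $\LR(X)$. Let $I\sub X$ be totally isotropic with $\dim I\geq2$, and put $Y:=I^\perp/I$.
\begin{enumerate}
\item The maximal subgroup of $\IG(E)$ corresponding to $p_I$ is isomorphic to the central extension of $\U(Y)$ with underlying set $\GW\times\U(Y)$ and product
\[
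(a,g)(b,h)=\bigl(a+b+\mu(1,g,gh),\,gh\bigr).
\]
\item The corresponding maximal subgroup of $\PG(P)$ has the same description, with $\W$ and $\tau$ in place of $\GW$ and $\mu$.
\end{enumerate}
In both cases the natural map to $\LR(X)$ is $(a,g)\mapsto g$.
\end{thm}

There is no restriction on the size of $Q$, and the bound on the corank is sharp: in corank~$1$ the groups are free. The extensions need not split. For real symplectic spaces, the group in~(ii) contains the universal covering group of $\Sp_{2r}(\mathbb R)$ with index $4$. Moreover, $\mathcal P_n$ embeds in a monoid of Lagrangian relations, and the factor $\Z$ of \cite{EGMR} then becomes the subgroup $\Z\hyp$ of hyperbolic forms; see Section \ref{sec:conc}.

The extensions in the different coranks come from a single twisting.

\begin{thm}\label{thm:univ}
Suppose $X$ has Witt index at least $2$. The submonoid $S=\la E\ra$ of $\LR(X)$ consists of the identity and all non-units, and $H_2(S,\Z)\cong\GW$. The natural homomorphism $\IG(E)\to S^\Psi$ maps the regular $\gD$-class over each $\gD$-class $D$ of corank at least $2$ bijectively onto $\GW\times D$.
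\end{thm}

The remaining classical groups, the general linear groups, belong to the monoid $\Rel(V)$ of all linear relations on a vector space $V$. Here we obtain an exact analogue of the result for $\mathcal P_n$.

\begin{thm}\label{thm:lin}
Let $V$ have dimension $n$ over an arbitrary division ring $Q$. For $\Rel(V)$, the maximal subgroups of $\IG(E)$ and $\PG(P)$ in rank $0\leq r\leq n-2$ are $\Z\times\GL_r(Q)$ and $\GL_r(Q)$, respectively.
\end{thm}

The extensions in Theorem \ref{thm:main} have a long history. The Witt-valued Maslov index is due to Wall \cite{Wa} and Kashiwara (see \cite{LV}), and its evaluation on graphs is a form of Meyer's signature cocycle \cite{Me}. The resulting groups are studied in \cite{LV,PPS}, and over division rings by Kramer and Tent \cite{KT}. Li-Bland and Weinstein \cite{LW} showed that imposing only the transversal compositions of symplectic Lagrangian relations gives a central extension by the natural numbers. Moorhouse and Williford \cite{MW} used the index to construct double covers of finite dual polar graphs. What we prove here is that the index is forced by the idempotents, and that, together with $d$, it is a \emph{complete} invariant. As for Theorem \ref{thm:hopf}, it is modelled on Hopf's formula for groups. When $S$ is itself completely simple, it agrees with Steinberg's computation of $H_2(S,\Z)$ \cite{St}.

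Section \ref{sec:prelim} contains preliminaries, and Theorem \ref{thm:hopf} is proved in Section \ref{sec:hopf}. In Section \ref{sec:setup} we turn Theorem \ref{thm:main} into a statement about a complex of Lagrangians. We prove this statement for $Y=0$ in Section \ref{sec:zero}, and in general in Section \ref{sec:general}, where we also deduce Theorems \ref{thm:main} and~\ref{thm:univ}. Section \ref{sec:lin} treats linear relations, and Section \ref{sec:conc} gives applications and open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Maximal subgroups as fundamental groups}

Let $\pi\colon\IG(E)\to\la E\ra$ be the natural map. A square of idempotents $\smat efgh$, with $\gR$-related rows and $\gL$-related columns, is \emph{singular} if some $u\in E$ satisfies $ue=e$, $ug=g$, $eu=f$ and $gu=h$, or if the left-right dual condition holds. We use the following facts from \cite{BMM,GR1}; see also \cite[Sections 2 and 4]{EGMR}.
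\begin{enumerate}[label=\textsf{(IG\arabic*)}]
\item\label{IG1} The map $\pi$ sends the $\gD$-class of $x_e$ onto that of $e$ in $\la E\ra$, inducing bijections on the $\gR$- and $\gL$-classes they contain.
\item\label{IG2} The \emph{Graham--Houghton complex} of a regular $\gD$-class has its $\gR$- and $\gL$-classes as vertices, an edge joining $R_f$ to $L_f$ for each idempotent $f$, and a $2$-cell for each singular square. Its fundamental group at $R_e$ is isomorphic to the maximal subgroup of $\IG(E)$ at $x_e$. A closed path with edges $f_1,\ldots,f_k$ corresponds to $x_ex_{f_1}\cdots x_{f_k}x_e$.
\end{enumerate}

Now let $D$ be a $\gD$-class of a regular $*$-semigroup. Each $\gR$- and $\gL$-class contains exactly one projection, and a product of two projections is idempotent. The class $R_p\cap L_q$ contains an idempotent, namely $pq$, precisely when $pqp=p$ and $qpq=q$. Such a pair $(p,q)$ is called \emph{friendly}. We write $\GI$ and $\GP$ for the maximal subgroups of $\IG(E)$ and $\PG(P)$ at a chosen projection of $D$.

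In our complexes, $[p,q]$ denotes an edge directed from $p$ to $q$. It is a different edge from $[q,p]$. A \emph{triangle} $(p,q',q)$ is a $2$-cell imposing the relation $[p,q'][q',q]=[p,q]$. Equalities of paths are always understood up to homotopy.

\begin{defn}
The vertices of the complex $\C(D)$ are the projections in $D$. There is an edge $[p,q]$ for each friendly pair. For each such pair, and each projection $u$ with $up=p$, there are triangles $(p,uqu,q)$ and $(q,uqu,p)$.
\end{defn}

These are the linked triangles of \cite[Section 6]{EGMR}, but with the edges kept directed.

\begin{lemma}\label{la:complex}
We have $\GI\cong\pi_1(\C(D))$. Here $[p,q]$ contributes the factor $x_{pq}$ to the element represented by a path, and $[p,q]^{-1}$ contributes $x_qx_p$. The group $\GP$ is obtained by killing all the loops $[p,q][q,p]$.
\end{lemma}

\begin{proof}
Let $p,q,u$ be as in the definition, and put $q':=uqu$. Since $q=qp\cdot uq$, the idempotents $pq$ and $uq$ are $\gL$-related, and $u$ is a left identity for both. Hence
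\[
\smat{pq}{pqu}{uq}{uqu}=\smat{pq}{pq'}{q'q}{q'}
\]
is a singular square. In particular, the edges $[p,q']$ and $[q',q]$ exist.

In the Graham--Houghton complex, contract the edges that are projections, and rename $pq$ as $[p,q]$. This gives the edges of $\C(D)$, apart from the loops $[p,p]$, which are killed by the triangles $(p,p,p)$. The displayed square becomes the triangle $(p,q',q)$. By \cite[Lemma 7.27]{EGMR}, the relation of any singular square follows from those of two squares singularised by a projection~$u$. Up to duality, such a square has the form $\smat{pq}{pq'}{p'q}{p'q'}$ with $up=p$, $up'=p'$ and $q'=uqu$. Its relation follows from the triangles $(p,q',q)$ and $(p',q',q)$. The dual squares give the second family of triangles, so \ref{IG2} yields the assertions about $\GI$. The last assertion is then \cite[Corollary 7.22]{EGMR}.
\end{proof}

\subsection{Hermitian spaces and Witt groups}

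Until Section \ref{sec:lin}, $Q$ and $\ve$ are as in the Introduction. Scalars act on the left, and linear maps and relations act on the right. The form on any space is denoted by $\beta$. It is linear in the first variable, and $\beta(v,u)=\ve\overline{\beta(u,v)}$. If the involution is trivial, we speak of the \emph{orthogonal} case ($\ve=1$) or the \emph{symplectic} case ($\ve=-1$). Direct sums of spaces are orthogonal, and $\HH$ is the hyperbolic plane. For subspaces, `isotropic' means totally isotropic.

We use Witt's extension and cancellation theorems, and the following standard facts; see \cite[Chapter 7]{Sc}.
\begin{enumerate}[label=\textsf{(H\arabic*)}]
\item\label{H1} Outside the symplectic case, every space has an orthogonal basis. A space of positive Witt index is spanned by isotropic vectors. If $J\sub Z$ is isotropic then $Z\cong J^\perp/J\oplus\HH^{\dim J}$.
\item\label{H2} For Lagrangians $x,y$ with $d(x,y)=k$ there is a hyperbolic basis $e_1,\ldots,e_m,f_1,\ldots,f_m$, with $\beta(e_i,f_j)=\delta_{ij}$, such that $x$ is spanned by $e_1,\ldots,e_m$, and $y$ by $f_1,\ldots,f_k,e_{k+1},\ldots,e_m$.
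\end{enumerate}

The rank and the Witt class embed $\GW$ in $\Z\times\W$. Put $\Lambda:=\{\lambda\in Q\setminus\{0\}\colon\lambda=-\ve\overline\lambda\}$, and write $\la\lambda_1,\ldots,\lambda_k\ra$ for the diagonal form with entries $\lambda_i\in\Lambda$. In the orthogonal case $\Lambda$ is empty and $\GW=\Z\hyp$. Otherwise we have Witt's presentation, whose classical proof we recall to confirm that commutativity is not needed.

\begin{lemma}\label{la:witt}
Outside the orthogonal case, the abelian group $\GW$ is generated by the isometry classes $\la\lambda\ra$, subject only to the relations $\la\lambda_1\ra+\la\lambda_2\ra=\la\lambda_3\ra+\la\lambda_4\ra$ for $\la\lambda_1,\lambda_2\ra\cong\la\lambda_3,\lambda_4\ra$.
\end{lemma}

\begin{proof}
It suffices to connect any two orthogonal bases of a form $B$ by moves that change at most two vectors. Let $w$ belong to the second basis. Among the bases reachable from the first, choose one in which $w$ has the fewest non-zero coordinates. After rescaling, $w=v_1+\cdots+v_k$. Put $\lambda_i:=B(v_i,v_i)\neq0$. If $\lambda_i+\lambda_j\neq0$ for some $i\neq j$, we can make $v_i+v_j$ a basis vector and reduce $k$. So all these sums vanish. This is impossible for $k=2$ as $B(w,w)\neq0$, and for $k\geq3$ as $2\neq0$. Thus $k=1$, and we continue inductively in $w^\perp$.
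\end{proof}

\subsection{Two topological lemmas}

Let $F$ be a $2$-complex, and let $\omega$ be a labelling of its directed edges by an abelian group $A$ that sums to zero around every $2$-cell. We call a non-empty connected subcomplex \emph{ample} if $\omega$ maps its fundamental group onto $A$, and \emph{exact} if this map is an isomorphism. The first lemma is a version of the nerve theorem; cf.~\cite{Bj}.

\begin{lemma}\label{la:glue}
Let $(F_v)$ be a family of non-empty subcomplexes containing all the vertices and edges of $F$, and let $N$ be its nerve.
\begin{enumerate}
\item If every $F_v$ is ample and $N$ is connected, then $F$ is ample.
\item If every $F_v$ is exact, every non-empty $F_v\cap F_w$ is ample, and $N$ is simply connected, then $F$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
The labelling defines a regular cover of $F$ with group $A$. A subcomplex is ample or exact precisely when its preimage is connected or simply connected, respectively. The preimages of the $F_v$ still have nerve $N$. We may thus assume $A=0$, and (i) is clear.

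For (ii), take a closed edge path $v_0,\ldots,v_k=v_0$ in $N$. Choose a vertex in each $F_{v_i}\cap F_{v_{i+1}}$, and join consecutive choices inside the piece they share. By hypothesis, the free homotopy class of this loop is independent of the choices. Every loop in $F$ arises in this way. If $v_{i-1},v_i,v_{i+1}$ span a simplex, we can choose a vertex common to the three pieces, so deleting $v_i$ does not change the class. As $N$ is simply connected, the class is trivial.
\end{proof}

\begin{lemma}\label{la:cone}
Let $o$ be a vertex of a simplicial complex, and consider a closed edge path. Suppose that for each vertex $v$ of the path there is a connected subcomplex $C(v)$ contained in the closed stars of both $o$ and $v$. Suppose also that each edge $\{v,w\}$ of the path is \emph{supported}, meaning that $\{u,v,w\}$ is a simplex for some vertex $u\in C(v)\cap C(w)$. Then the path is null-homotopic.
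\end{lemma}

\begin{proof}
Replace each edge $v,w$ by $v,u,w$. Each segment $u,v,u'$ between consecutive new vertices can be deformed into $C(v)$ within the star of $v$. The resulting loop lies in the star of $o$.
\end{proof}

\section{The universal twisting of an idempotent-generated semigroup}\label{sec:hopf}

We keep the notation of Theorem \ref{thm:hopf}, and write $C$ additively. Let $M$ be the minimal ideal of~$S$, let $T:=\IG(E)$, and let $R$ and $L$ be the $\gR$- and $\gL$-classes of $x_e$ in $T$.

\begin{lemma}
We have $RT\sub R$ and $TL\sub L$. Hence $RTL\sub G$.
\end{lemma}

\begin{proof}
Let $t\in R$ and $g\in E$, and choose an idempotent $f\in M$ with $t\mathrel{\gL}x_f$. Let $h$ be the idempotent in the $\gH$-class of $gf\in M$. Then $h\mathrel{\gL}f$ and $gh=h$, so $tx_gx_h=tx_h=t$. Thus $tx_g\in R$. The second inclusion is dual.
\end{proof}

The key point is that two elements of $T$ with the same image in $S$ have a well-defined difference in $C$, even when they are not regular.

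\begin{lemma}\label{la:delta}
Suppose $w,w'\in T$ and $\pi(w)=\pi(w')$. Then the class $\delta(w,w')\in C$ of $(rwl)(rw'l)^{-1}$ is independent of $r\in R$ and $l\in L$. For $w''$ with the same image, $u,v\in T^1$ and $\kappa\in K$, we have
\[
\delta(w,w')+\delta(w',w'')=\delta(w,w''),\qquad \delta(uwv,uw'v)=\delta(w,w'),\qquad \delta(\kappa,x_e)=\kappa[K,G].
\]
\end{lemma}

\begin{proof}
The elements $rw,rw'\in R$ have the same image, so they are $\gH$-related by \ref{IG1}. By Green's Lemma, $rw=\kappa rw'$ for some $\kappa\in G$, and applying $\pi$ shows that $\kappa\in K$. Thus $(rwl)(rw'l)^{-1}=\kappa$ does not depend on $l$. Dually, $wl=w'l\kappa'$ with $\kappa'\in K$. So $(rwl)(rw'l)^{-1}$ is conjugate in $G$ to $\kappa'$, and its class does not depend on $r$. The second identity follows on replacing $r$ by $ru$ and $l$ by $vl$. The other two are immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hopf}]
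Choose a preimage $\hat a\in T$ of each $a\in S$, and define
\[
\Psi(a,b):=\delta(\hat a\hat b,\widehat{ab})\qquad\text{and}\qquad\eta(w):=\delta(w,\widehat{\pi(w)}).
\]
By Lemma \ref{la:delta}, both sides of the twisting identity for $\Psi$ equal $\delta(\hat a\hat b\hat c,\widehat{abc})$, and
\begin{equation}\label{eq:theta}
\theta\colon T\to S^\Psi,\qquad w\mapsto(\eta(w),\pi(w))
\end{equation}
is a homomorphism.

Suppose $\chi\circ\Psi$ is the coboundary of $\psi$. Then $w\mapsto\chi(\eta(w))-\psi(\pi(w))$ is a homomorphism $T\to A$. It is zero, because $T$ is generated by idempotents. Comparing its values at $\kappa\in K$ and at $x_e$ gives $\chi=0$. This proves injectivity.

Now let $\Phi$ be any $A$-valued twisting. The group $A$ acts on $S^\Phi$ by translating the first coordinate, and this action commutes with multiplication on either side. Each $f\in E$ has a unique idempotent lift $\bar f=(-\Phi(f,f),f)$. If $fg=f$, then $\bar f\bar g=c\cdot\bar f$ for some $c\in A$, and multiplying on the right by $\bar g$ gives $c=2c$. So $\bar f\bar g=\bar f$. Consequently $\bar g\bar f$ is idempotent, and equals $\overline{gf}$. Together with the dual argument, this shows that $x_f\mapsto\bar f$ extends to a homomorphism $T\to S^\Phi$, say $w\mapsto(\phi(w),\pi(w))$.

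This homomorphism sends $\kappa\in K$ to $\chi(\kappa)\cdot\bar e$, where $\chi\colon K\to A$ is a homomorphism that kills $[K,G]$. Applying it to $(rwl)(rw'l)^{-1}$ gives $\chi(\delta(w,w'))=\phi(w)-\phi(w')$. Hence
\[
\chi(\Psi(a,b))=\phi(\hat a\hat b)-\phi(\widehat{ab})=\Phi(a,b)+\phi(\hat a)+\phi(\hat b)-\phi(\widehat{ab}),
\]
which proves surjectivity.

Finally, $H_1(S,\Z)=0$ because $S$ is idempotent-generated. By universal coefficients, $H^2(S,A)$ is naturally isomorphic to $\operatorname{Hom}(H_2(S,\Z),A)$. So $H_2(S,\Z)$ and $C$ represent the same functor.
\end{proof}

\begin{rem}
For the idempotent-generated submonoid of $\mathcal P_n$, $n\geq2$, it is shown in \cite[Sections 10 and 11]{EGMR} that $G=K\cong\Z$, and that the map $\chi\colon K\to\Z$ given by floating components is onto. Thus the twisting observed there is the universal one.
\end{rem}

\section{Lagrangian relations: the set-up}\label{sec:setup}

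\subsection{The monoid $\LR(X)$}

For a Lagrangian $z$ and an isotropic subspace $J$ of the same space, put
\[
z^J:=J+(z\cap J^\perp).
\]
This is a Lagrangian, as its orthogonal is $J^\perp\cap(z+J)=z^J$. We say that a Lagrangian $y$ lies \emph{between} Lagrangians $x$ and $z$ if $y=(x\cap y)+(y\cap z)$.

\begin{lemma}\label{la:between}
If $J\sub x$ then $z^J$ lies between $x$ and $z$. Conversely, if $y$ lies between $x$ and $z$, then $y=z^{x\cap y}$, $x\cap z\sub y$ and $d(x,y)+d(y,z)=d(x,z)$.
\end{lemma}

\begin{proof}
The first assertion is clear. If $y$ lies between $x$ and $z$, then $y\sub z^{x\cap y}$, and both are Lagrangians. Taking orthogonals in $y\sub x+z$ gives $x\cap z\sub y$. Therefore $\dim y=\dim(x\cap y)+\dim(y\cap z)-\dim(x\cap z)$, which is the last assertion.
\end{proof}

A \emph{Lagrangian relation} $a\colon Y\to X$ is a Lagrangian of $Y^-\oplus X$. The composite $ab$ of two such relations is again one: it is $(a\oplus b)^J/J$, where $J$ is the diagonal of the two middle summands. The converse relation $a^*$ satisfies $aa^*a=a$, as it does for every linear relation.

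Put $I:=a\cap Y$ and $J:=a\cap X$. Since $a=a^\perp$, the domain and image of $a$ are $I^\perp$ and $J^\perp$, and $a$ amounts to an isometry $I^\perp/I\to J^\perp/J$. It follows that the projections of $\LR(X)$ are the relations
\[
p_I:=\{(u,v)\in I^\perp\times I^\perp\colon u-v\in I\},
\]
and that the maximal subgroup at $p_I$ is $\U(I^\perp/I)$. By Witt's theorem, $p_I\mathrel{\gD}p_J$ if and only if $\dim I=\dim J$. The $\gD$-class of maximal corank is a completely simple minimal ideal.

\subsection{The complex of frames}\label{ss:frames}

We say that a pair of spaces $(Y,X)$ has \emph{corank} $m$ if $X\cong Y\oplus\HH^m$. Fix such a pair, and let $D$ be the $\gD$-class of corank $m$ in $\LR(X)$.

\begin{defn}\label{def:frames}
A \emph{frame} is a Lagrangian relation $s\colon Y\to X$ with $ss^*=1$. The complex $F(Y,X)$ has the frames as vertices, and an edge $[s,t]$ whenever $st^*=1$. For each such edge, and each projection $u$ with $su=s$, it has triangles $(s,tu,t)$ and $(t,tu,s)$.
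\end{defn}

These triangles make sense. Indeed, $b:=tu$ satisfies $bs^*=ts^*=1$, so $bb^*=bb^*bs^*=1$, and also $tb^*=bb^*=1$.

\begin{lemma}\label{la:cover}
The map $s\mapsto s^*s$ is a regular covering $F(Y,X)\to\C(D)$, with group $\U(Y)$ acting by $s\mapsto gs$. A path from $s$ to $t$ projects to a path representing $s^*t\in\LR(X)$.
\end{lemma}

\begin{proof}
Every projection in $D$ has the form $s^*s$. If $s^*s=t^*t$, then $g=ts^*$ is the unique element of $\U(Y)$ with $t=gs$. In general, $s^*s$ and $t^*t$ are friendly precisely when $g=st^*$ satisfies $gg^*=g^*g=1$. In that case $gt$ is the unique frame over $t^*t$ adjacent to $s$. So edges lift uniquely. Triangles lift to triangles, since $su=s$ is equivalent to $us^*s=s^*s$, and $(tu)^*tu=u(t^*t)u$. Finally, along a path with vertices $s_0,\ldots,s_k$ we have $(s_0^*s_0)\cdots(s_k^*s_k)=s_0^*s_k$.
\end{proof}

\begin{lemma}\label{la:frames}
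The frames are the Lagrangians of $Y^-\oplus X$ that project onto $Y$. There is an edge $[s,t]$ precisely when $s\cap t$ projects onto $Y$. The triangles are the triples $(s,b,t)$ where $[s,t]$ is an edge and $b$ is any Lagrangian between $s$ and $t$.
\end{lemma}

\begin{proof}
The subspace $s\cap t$ projects onto $Y$ precisely when $st^*\supseteq1$. This forces $st^*=1$, since both sides are Lagrangians. The first two assertions follow.

We have $tp_J=t^J$, and $sp_J=s$ if and only if $J\sub s\cap X$. So in every triangle the middle vertex lies between the other two. Conversely, let $b$ lie between the ends of an edge $[s,t]$, and put $J:=s\cap b\cap X$. As $s\cap t$ is contained in $s\cap b$ and projects onto $Y$, we have $s\cap b=(s\cap t)+J$. Hence $b=t^{s\cap b}=t^J$.
\end{proof}

For a hyperbolic space $Z$ we write $F(Z):=F(0,Z)$. Its vertices are all the Lagrangians of~$Z$, and every ordered pair is an edge. Lemma \ref{la:frames} has a consequence on which the whole proof rests: \emph{$F(Y,X)$ is a subcomplex of $F(Y^-\oplus X)$}.

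\subsection{The Maslov index}\label{ss:maslov}

We follow Wall \cite{Wa} and Thomas \cite{Th}, up to sign, and include the verification because $Q$ may be non-commutative. For Lagrangians $x_1,\ldots,x_k$ of $Z$, put
\[
T:=\Bigl\{u\in x_1\times\cdots\times x_k\colon\sum u_i=0\Bigr\}\qquad\text{and}\qquad B(u,v):=\sum_{i<j}\beta(u_i,v_j).
\]
Since $\sum_{i\neq j}\beta(u_i,v_j)=0$, the form $B$ on $T$ is $(-\ve)$-hermitian. Let $\tau(x_1,\ldots,x_k)\in\W$ be the class of its non-degenerate quotient. The terms of $B$ with $i=1$ sum to zero, and so do those with $j=k$. Hence $\tau$ is invariant under cyclic permutations, and $B(u,v)=\beta(u_1,v_2)$ when $k=3$. Define
\[
\mu(x,y,z):=\bigl(d(x,y)+d(y,z)-d(x,z),\ \tau(x,y,z)\bigr)\in\Z\times\W.
\]
Lemma \ref{la:gen} will show that $\mu$ takes its values in $\GW$.

\begin{lemma}\label{la:mu}
\begin{enumerate}
\item $\mu(x_1,x_2,x_3)+\mu(x_1,x_3,x_4)=\mu(x_2,x_3,x_4)+\mu(x_1,x_2,x_4)$.
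\item If $y$ lies between $x$ and $z$ then $\mu(x,y,z)=0$. For all $x,y$ we have $\mu(x,y,x)=d(x,y)\hyp$.
\item $\mu$ is invariant under isometries, and under passage to $J^\perp/J$ for $J\sub x\cap y\cap z$.
\item In $\HH$, with hyperbolic basis $e,f$, we have $\mu(Qe,Qf,Q(f+\lambda e))=\la\lambda\ra$ for $\lambda\in\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only the $\W$-component needs proof. For any subspace $T'$ of $T$, the Witt classes satisfy $[T]=[T']+[T'^\perp]$. Indeed, we may assume that $T$ is non-degenerate, and then $J^\perp/J=T'/J\oplus T'^\perp/J$ for $J=T'\cap T'^\perp$.

Take $k=4$ and $T':=\{v\in T\colon v_4=0\}$. For $u\in T$ and $v\in T'$ we have $B(u,v)=\beta(u_2,v_3)$, and $v_3$ ranges over $x_3\cap(x_1+x_2)$. Thus $u\in T'^\perp$ if and only if
\[
u_2\in x_2\cap\bigl(x_3+(x_1\cap x_2)\bigr)=(x_1\cap x_2)+(x_2\cap x_3).
\]
The same formula shows that elements of $T$ of the forms $(w,-w,0,0)$ and $(0,w,-w,0)$ lie in the radical. So, modulo the radical, $T'^\perp=\{u\in T\colon u_2=0\}$. This gives
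\[
\tau(x_1,x_2,x_3,x_4)=\tau(x_1,x_2,x_3)+\tau(x_1,x_3,x_4).
\]
Now apply the same identity to $(x_2,x_3,x_4,x_1)$, and use cyclic invariance.

(ii) Write $v_2=v'+v''$ with $v'\in x\cap y$ and $v''\in y\cap z$. Then $\beta(u_1,v')=0$, and $\beta(u_1,v'')=-\beta(u_2+u_3,v'')=0$. So $\tau=0$, and Lemma \ref{la:between} deals with the rank. In particular, $\tau(x,y,x)=\tau(x,x,y)=0$ for all $x,y$.

(iii) The natural map $T(x,y,z)\to T(x/J,y/J,z/J)$ is onto and preserves $B$.

(iv) Here $T$ is spanned by $u=(\lambda e,f,-f-\lambda e)$, and $B(u,u)=\lambda$.
\end{proof}

Fix a Lagrangian $o$, and label the edges of $F(Z)$ by $\omega[x,y]:=\mu(o,x,y)$. By (i), the loop
\[
c(x,y,z):=[x,y][y,z][x,z]^{-1}
\]
has label $\mu(x,y,z)$, and by (ii) this vanishes on triangles. Part (i) also shows that the label of a closed path is independent of $o$. So labels of closed paths are preserved by the operations in~(iii). We restrict $\omega$ to $F(Y,X)\sub F(Y^-\oplus X)$.

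\section{Lagrangian relations, the case of rank $0$}\label{sec:zero}

Throughout this section $Z=\HH^m$ with $m\geq1$. Suppose $Z=Z_1\oplus Z_2$, and let $x_i,y_i$ be Lagrangians of $Z_i$. Both $y_1\oplus x_2$ and $x_1\oplus y_2$ lie between $x_1\oplus x_2$ and $y_1\oplus y_2$. Thus an edge can be traversed one summand at a time, in either order. We call this the \emph{interchange law}. It implies that every loop $\gamma$ at $x_1$ in $F(Z_1)$ satisfies
\begin{equation}\label{eq:inter}
(\gamma\oplus x_2)\,[x_1\oplus x_2,\,x_1\oplus y_2]=[x_1\oplus x_2,\,x_1\oplus y_2]\,(\gamma\oplus y_2).
\end{equation}

Fix a hyperbolic basis, and put $J:=Qe_2+\cdots+Qe_m$ and $x_0:=Qe_1\oplus J$. The Lagrangians of the plane $Z_1:=Qe_1+Qf_1$ other than $Qf_1$ are $z_\infty:=Qe_1$ and $z_\lambda:=Q(f_1+\lambda e_1)$ for $\lambda\in\Lambda$. For $\lambda\in\Lambda\cup\{\infty\}$ define loops
\[
\gamma^0_\lambda:=c(Qe_1,Qf_1,z_\lambda)\ \text{ in }F(Z_1)\qquad\text{and}\qquad\gamma_\lambda:=\gamma^0_\lambda\oplus J\ \text{ in }F(Z).
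\]
By Lemma \ref{la:mu}, $\omega(\gamma_\infty)=\hyp$, and $\omega(\gamma_\lambda)=\la\lambda\ra$ for $\lambda\in\Lambda$.

\begin{lemma}\label{la:gen}
Every edge of $F(Z)$ is a product of edges $[x,y]$ with $d(x,y)=1$. The group $\pi_1(F(Z))$ is generated by images of the $\gamma_\lambda$ under $\U(Z)$, conjugated to the base point. Consequently $\mu$ takes values in $\GW$, and $F(Z)$ is ample with respect to $\GW$.
\end{lemma}

\begin{proof}
The first assertion follows from \ref{H2} and the interchange law. So $\pi_1(F(Z),o)$ is generated by the loops $c(o,x,y)$ with $d(x,y)=1$. The Lagrangian $w:=o^{x\cap y}$ lies between $o$ and $x$, and between $o$ and $y$. Hence
\[
c(o,x,y)=[o,w]\,c(w,x,y)\,[o,w]^{-1}.
\]
If $w=x$ this is trivial. Otherwise $w\cap x=x\cap y$, and by \ref{H2} an isometry carries $(w,x,y)$ to some $(Qe_1\oplus J,Qf_1\oplus J,z_\lambda\oplus J)$. This proves the second assertion. The image of $\pi_1(F(Z))$ under $\omega$ is therefore generated by $\hyp$ and the $\la\lambda\ra$, so it is $\GW$.
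\end{proof}

From now on, `ample' and `exact' refer to $\omega$ and $\GW$.

\begin{lemma}\label{la:stab}
If $m\geq2$, then the stabiliser $\Gamma$ of $x_0$ in $\U(Z)$ fixes each $\gamma_\lambda\in\pi_1(F(Z),x_0)$.
\end{lemma}

\begin{proof}
Put $J':=Qf_2+\cdots+Qf_m$ and $x':=Qe_1\oplus J'$. By \eqref{eq:inter},
\[
\gamma_\lambda=\gamma_\lambda^0\oplus J=[x_0,x']\,(\gamma^0_\lambda\oplus J')\,[x_0,x']^{-1}.
\]
An element $g\in\Gamma$ fixes every vertex of one of these two representatives if either
\begin{enumerate}[label=(\alph*)]
\item $g$ preserves $J$ and acts trivially on $J^\perp/J$, or
\item $g$ preserves $J'$ and acts trivially on $J'^\perp/J'$.
\end{enumerate}
We show that such elements generate $\Gamma$. The group $\Gamma$ is generated by $\GL(x_0)$, acting dually on the span of the $f_i$, together with the maps $e_i\mapsto e_i$, $f_i\mapsto f_i+\sum_j\lambda_{ij}e_j$, where $(\lambda_{ij})$ is a $(-\ve)$-hermitian matrix.

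The transvections $e_1\mapsto e_1+\alpha e_j$ satisfy (a). Every element of $\GL(x_0)$ that fixes $e_1$ satisfies~(b). These include the other elementary transvections and the dilations of $e_m$, so we obtain all of $\GL(x_0)$. The maps with $\lambda_{11}=0$ satisfy (a). Conjugating by a permutation matrix gives those with $\lambda_{22}=0$, and every $(-\ve)$-hermitian matrix is a sum of matrices of these two kinds.
\end{proof}

\begin{prop}\label{pr:zero}
If $m\geq2$, then $F(Z)$ is exact.
\end{prop}

\begin{proof}
For a Lagrangian $x$, let $\gamma_\lambda(x)\in\pi_1(F(Z),x)$ be the image of $\gamma_\lambda$ under any isometry taking $x_0$ to $x$. This is well defined by Lemma \ref{la:stab}. We claim that
\[
\gamma_\lambda(x)\,[x,y]=[x,y]\,\gamma_\lambda(y)\qquad\text{for all }x,y.
\]
By Lemma \ref{la:gen} we may assume that $d(x,y)=1$. Applying an isometry, we may then assume that $x=x_0$ and $y=Qe_1\oplus J''$, where $J''=Qf_2+Qe_3+\cdots+Qe_m$. An isometry of $Z_1^\perp$ carries $J$ to $J''$, so $\gamma_\lambda(y)=\gamma^0_\lambda\oplus J''$. The claim is now \eqref{eq:inter}.

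By the claim and Lemma \ref{la:gen}, the $\gamma_\lambda$ are central and generate $\pi_1(F(Z))$. So this group is abelian, we may ignore base points, and $\U(Z)$ acts trivially on it. In particular, $c(x,y,z)$ depends only on the $\U(Z)$-orbit of $(x,y,z)$. In the orthogonal case the group is generated by~$\gamma_\infty$, whose label generates $\GW\cong\Z$, and we are done.

In the other cases we verify the relations of Lemma \ref{la:witt}. For $k\in\{1,2\}$ consider the triple
\[
x=\sum_{i\leq k}Qe_i,\qquad y=\sum_{i\leq k}Qf_i,\qquad z=\sum_{i\leq k}Q(f_i+\lambda_ie_i)
\]
in $\HH^k$, made into a triple in $Z$ by adding $\sum_{i>k}Qe_i$. By the interchange law, its loop is $\gamma_{\lambda_1}\cdots\gamma_{\lambda_k}$. Now $z$ is the graph of the map $\phi\colon y\to x$ for which the form $\beta(u\phi,v)$ is $\la\lambda_1,\ldots,\lambda_k\ra$. Every linear automorphism of $y$ extends to an isometry of $\HH^k$ preserving $x$. So the orbit of the triple, and hence $\gamma_{\lambda_1}\cdots\gamma_{\lambda_k}$, depends only on the isometry class of $\la\lambda_1,\ldots,\lambda_k\ra$. We obtain a homomorphism $\sigma\colon\GW\to\pi_1(F(Z))$ with $\sigma\la\lambda\ra=\gamma_\lambda$, and $\omega\circ\sigma$ is the identity.

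It remains to see that $\gamma_\infty$ lies in the image of $\sigma$. Take $k=1$ and $\lambda_1=\lambda$. The isometry $f_1\mapsto f_1-\lambda e_1$ shows that $c(x,z,y)=\gamma_{-\lambda}$. Therefore
\[
\gamma_\lambda\gamma_{-\lambda}=c(x,y,z)\,c(x,z,y)=[x,y]\,[y,z][z,y]\,[x,y]^{-1}=\gamma_\infty.\qedhere
\]
\end{proof}

\section{Lagrangian relations, the general case}\label{sec:general}

We now show that $F(Y,X)$ is exact for every pair of corank at least $2$. The plan is as follows.
\begin{itemize}
\item In Subsection \ref{ss:nerves} we prove that two simplicial complexes of isotropic vectors are simply connected.
\item In Subsection \ref{ss:ind} we fix $e\in Y$, and sort the frames according to the pairs $(e,v)$ they contain. This reduces $\dim Y$ while keeping the corank fixed, and the nerves that occur are governed by those two complexes.
\item In Subsection \ref{ss:end} we read off the maximal subgroups.
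\end{itemize}

\subsection{Two complexes of isotropic vectors}\label{ss:nerves}

Let $\phi$ be a non-zero linear functional on a space $Z$. The vertices of the simplicial complex $A(Z,\phi)$ are the isotropic vectors $v$ with $\phi(v)=1$. Its simplices are the finite sets of pairwise orthogonal vertices. This is the collinearity complex of an affine polar space \cite{CS}. Simple connectivity of such geometries is familiar (cf.~\cite{Pa}), and we give a direct proof of the version we need.

\begin{lemma}\label{la:A}
Let $Z$ have Witt index $n$. Then $A(Z,\phi)$ is non-empty and connected if $n\geq2$, and is simply connected if $n\geq3$.
\end{lemma}

\begin{proof}
Write $\phi=\beta(\,\cdot\,,z)$. We use the following observation about a subspace $T$.
\begin{equation}\label{eq:obs}
\text{If $z\notin T$, and $T^\perp$ is spanned by isotropic vectors, then $T^\perp$ contains a vertex.}
\end{equation}
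Let $n\geq2$. Taking $T=0$ shows that there are vertices. Let $v,w$ be non-orthogonal vertices, and put $T:=Qv+Qw$. If $z\notin T$, they have a common neighbour by \eqref{eq:obs} and \ref{H1}. If $z\in T$, choose a non-zero isotropic $u\in T^\perp$, and replace $w$ by its neighbour $w+u$. The new plane meets $T$ in $Qv$, which does not contain $z$. This proves connectivity.

Now let $n\geq3$, and consider a closed edge path at a vertex $o$. The plane $H:=Qo+Qz$ is hyperbolic. Call a vertex \emph{bad} if it lies in $H\setminus\{o\}$. The neighbours of a bad vertex $v$ are the vectors $v+u$, with $u\in H^\perp$ non-zero and isotropic, and none of them is bad. As $H^\perp$ has index at least $2$, any two such $u$ are orthogonal to a third. So the link of $v$ is connected, and we may assume that our path has no bad vertices.

For a vertex $v$ that is not bad, let $C(v)$ be the full subcomplex on the vertices orthogonal to $o$ and $v$. If $v\perp o$ this is a cone. Otherwise $z\notin Qo+Qv$, and $C(v)=A(\{o,v\}^\perp,\phi)$ is connected by the first part. By Lemma \ref{la:cone}, it remains to arrange that every edge $\{v,w\}$ is supported.

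If $v$ or $w$ is orthogonal to $o$, then it supports the edge. Otherwise put $T:=Qo+Qv+Qw$. Then $T=(Qo+Qv)\oplus Qr$, where $r$ is a non-zero vector of $(Qv+Qw)\cap o^\perp$. So $T^\perp$ is the sum of $Qr$ and a space of index $n-2\geq1$, and is spanned by isotropic vectors. If $z\notin T$, the edge is supported by \eqref{eq:obs}.

If $z\in T$, choose a $3$-dimensional isotropic subspace containing $v$ and $w$, and a vertex $y$ in it outside $Qv+Qw$. Then $y\notin T$, because $T\cap v^\perp=Qv+Qw$. Hence $Qo+Qv+Qy$ meets $T$ in $Qo+Qv$, and does not contain $z$. The same holds with $w$ in place of $v$. So $y$ is not bad, and the edges $\{v,y\}$ and $\{y,w\}$ are supported by the previous paragraph. We replace $v,w$ by $v,y,w$.
\end{proof}

For a symplectic space $X$, let $B(X)$ be the complex whose simplices are the linearly independent sets of pairwise orthogonal vectors.

\begin{lemma}\label{la:B}
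Let $X$ be symplectic of dimension $2n$. Then $B(X)$ is connected if $n\geq2$, and is simply connected if $n\geq3$.
\end{lemma}

\begin{proof}
If $n\geq2$, any vertices $v,w$ have a common neighbour in $\{v,w\}^\perp\setminus(Qv\cup Qw)$.

Let $n\geq3$, and fix a vertex $o$. The vertices in $Qo$ are pairwise non-adjacent. Their common link is the preimage of $B(o^\perp/Qo)$, which is connected and has no isolated vertices, so the link is connected. Every closed path can therefore be moved off $Qo$. For $v\notin Qo$, let $C(v)$ be the closed star of the edge $\{o,v\}$ if $v\perp o$, and let it be $B(\{o,v\}^\perp)$ otherwise. For an edge $\{v,w\}$, the subspace $\{o,v,w\}^\perp$ has dimension at least $3$. As $|Q|\geq3$, it contains a vector outside the three planes spanned by pairs from $\{o,v,w\}$. This vector supports the edge, and Lemma \ref{la:cone} applies.
\end{proof}

\subsection{The induction}\label{ss:ind}

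For $R\sub Y^-\oplus X$, write $F_R$ for the full subcomplex of $F(Y,X)$ on the frames containing $R$.

\begin{lemma}\label{la:pin}
Let $(Y,X)$ have corank $m$. Let $Y=Y_1\oplus Y'$, and let $\iota\colon Y_1\to X$ be an isometric embedding. Let $J\sub(Y_1\iota)^\perp$ be isotropic with $\dim J\leq m$, and put $X':=((Y_1\iota)^\perp\cap J^\perp)/J$. Then $(Y',X')$ has corank $m-\dim J$, and there is an isomorphism $F_{\iota\oplus J}\cong F(Y',X')$ that preserves the labels of closed paths.
\end{lemma}

\begin{proof}
The corank is given by \ref{H1} and Witt cancellation. For $R:=\iota\oplus J$ we have $R^\perp/R=Y'^-\oplus X'$. The map $s\mapsto s/R$ has the required properties, by Lemmas \ref{la:frames} and \ref{la:mu}(iii).
\end{proof}

\begin{thm}\label{thm:exact}
Let $(Y,X)$ have corank $m$. Then $F(Y,X)$ is ample if $m\geq1$, and is exact if $m\geq2$.
\end{thm}

\begin{proof}
We use induction on $\dim Y$, for all $m$ at once. The case $Y=0$ is Lemma \ref{la:gen} and Proposition \ref{pr:zero}. Note that frames exist in every corank, including $0$. Let $Y\neq0$ and $m\geq1$.

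\medskip\noindent
\textit{Case 1: the spaces are not symplectic.}
Write $Y=Qe\oplus Y'$ with $\beta(e,e)\neq0$. For $v\in X$ with $\beta(v,v)=\beta(e,e)$, put $F_v:=F_{\{(e,v)\}}$. By Lemma \ref{la:frames}, these subcomplexes contain every vertex and edge. By Lemma \ref{la:pin} and induction, each is ample, and is exact if $m\geq2$.

If $F_{v_0}\cap\cdots\cap F_{v_k}$ is non-empty, then the vectors $(e,v_i)$ are pairwise orthogonal. Conversely, suppose they are, and that $k\leq m$. The differences $v_i-v_0$ span an isotropic subspace $J\sub v_0^\perp$ of dimension at most $k$. By Lemma \ref{la:pin}, the intersection is a copy of some $F(Y',X')$ of corank at least $m-k$. So it is non-empty, and by induction it is ample when $k=1$ and $m\geq2$.

The nerve therefore has the same $m$-skeleton as $A((Qe)^-\oplus X,\phi)$, where $\phi$ is the $e$-coordinate. The space $(Qe)^-\oplus X$ has Witt index at least $m+1$. Lemmas \ref{la:A} and \ref{la:glue} complete this case.

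\medskip\noindent
\textit{Case 2: the spaces are symplectic.}
Write $Y=(Qe+Qf)\oplus Y'$ with $\beta(e,f)=1$. Now $X$ has Witt index at least $m+1$. For $0\neq v\in X$ put $F_v:=F_{\{(e,v)\}}$. We first show that
\begin{equation}\label{eq:half}
F_v\text{ is ample if $m\geq1$, and is exact if $m\geq2$.}
\end{equation}
The vertices and edges of $F_v$ are covered by the complexes $F_{v,w}:=F_{\{(e,v),(f,w)\}}$ with $\beta(v,w)=1$. If $F_{v,w_0}\cap\cdots\cap F_{v,w_k}$ is non-empty, then the $w_i$ are pairwise orthogonal. If they are, then the $w_i-w_0$ span an isotropic subspace of $\{v,w_0\}^\perp$. For $k\leq m$ the intersection is then a copy of some $F(Y',X')$ of corank at least $m-k$. The nerve thus has the same $m$-skeleton as $A(X,\beta(v,\,\cdot\,))$, and \eqref{eq:half} follows as in Case 1. This argument applies to every pair with first component $Y$.

Now cover $F(Y,X)$ by the $F_v$. If $v\neq v'$ and a frame $s$ contains $(e,v)$ and $(e,v')$, then $v\perp v'$. Also $v,v'$ are independent, since $v'=\alpha v$ would give $0\neq(e-\alpha e,0)\in s$, whereas $s\cap Y=0$. Conversely, let $\{v_0,\ldots,v_k\}$ be a simplex of $B(X)$ with $k\leq m$, and let $J$ be the span of the $v_i-v_0$. Lemma \ref{la:pin}, with $Y_1=0$, identifies $\bigcap_iF_{v_i}$ with the subcomplex $F_{v_0+J}$ of $F(Y,J^\perp/J)$. Here the corank is $m-k$, and $v_0+J\neq0$. So the intersection is non-empty by Witt's theorem, and by \eqref{eq:half} it is ample when $k=1$ and $m\geq2$.

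Thus the nerve has the same $1$-skeleton as $B(X)$, and contains its $m$-skeleton. Lemmas \ref{la:B} and \ref{la:glue} complete the proof.
\end{proof}

\subsection{Identifying the groups}\label{ss:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s:=\{(v+I,v)\colon v\in I^\perp\}$, a frame over $p_I$, and define $\omega$ using $o=s$. By Lemmas \ref{la:complex} and \ref{la:cover}, an element $\alpha\in\GI$ lifts to a path $\tilde\alpha$ in $F(Y,X)$ from $s$ to $gs$. The image of $\alpha$ in $\LR(X)$ is then $s^*gs$, which is the element $g$ of the maximal subgroup $\U(Y)$. Let $k(\alpha)\in\GW$ be the label of $\tilde\alpha$.

Suppose $\alpha'$ has image $h$. Then $\alpha\alpha'$ lifts to $\tilde\alpha$ followed by $g\tilde\alpha'$. In $F(Y^-\oplus X)$, the closed path $\tilde\alpha'[s,hs]^{-1}$ has label $k(\alpha')$, since $\mu(s,s,hs)=0$. Its translate by $g$ has the same label, because $t\mapsto gt$ is induced by an isometry of $Y^-\oplus X$. Hence
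\[
k(\alpha\alpha')=k(\alpha)+k(\alpha')+\mu(s,gs,ghs).
\]
Factoring out $I$ gives $\mu(s,gs,ghs)=\mu(1,g,gh)$. So $\alpha\mapsto(k(\alpha),g)$ is a homomorphism to the group described in (i). By Theorem \ref{thm:exact}, $F(Y,X)$ is connected, so every $g$ occurs. By the same theorem, $k$ maps the elements with $g=1$ bijectively onto $\GW$. This proves (i).

The loops that are killed in $\GP$ lift to the loops $[t,t'][t',t]$, whose labels are $d(t,t')\hyp$. The value $d(t,t')=1$ occurs, since by Lemma \ref{la:pin} the complex contains a copy of $F(\HH^m)$, where $m=\dim I$. So $\GP=\GI/\Z\hyp$, which is (ii).
\end{proof}

\begin{rem}
In corank $0$ both groups are trivial. In corank $1$ every edge has $d(s,t)\leq1$, so only $s$ and $t$ lie between $s$ and $t$. The triangles then only kill the loops $[s,s]$, and both groups are free. For a symplectic plane over $\mathbb F_q$, for example, $\GI$ is free of rank $q^2$. Thus the hypothesis $\dim I\geq2$ cannot be weakened.
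\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
Every non-unit has the form $s^*t$, for frames $s,t$ of a pair of positive corank. It is a product of projections by Theorem \ref{thm:exact} and Lemma \ref{la:cover}. This identifies $S$.

Let $p=p_I\in D$. Choose a maximal isotropic $I_0\supseteq I$, and put $e:=p_{I_0}$ and $Y_0:=I_0^\perp/I_0$. Let $K_p$ and $K_e$ be the kernels of $\pi$ on the maximal subgroups at $x_p$ and $x_e$. By Theorem \ref{thm:main}, both are central and are identified with $\GW$ by $\omega$. Theorem \ref{thm:hopf} gives $H_2(S,\Z)\cong K_e\cong\GW$.

By \ref{IG1} and Green's Lemma, it remains to show that the map $\theta$ of \eqref{eq:theta} sends $K_p$ bijectively onto the fibre over $p$. Equivalently, we must show that $\kappa\mapsto\delta(\kappa,x_p)=x_e\kappa x_e$ is a bijection $K_p\to K_e$. Let $Y$ and $s$ be as in the previous proof, and let $j\colon Y_0\to Y$ be the natural frame, so that $js$ lies over $e$. For an edge $[t,t']$ of $F(Y,X)$, let $q,q',f,f'$ be the projections under $t,t',jt,jt'$, respectively. Then
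\[
qq'\cdot f=f,\qquad f\cdot qq'=ff',\qquad q\cdot ff'=ff',\qquad ff'\cdot q=f.
\]
These are basic products, so $x_f\cdot x_{qq'}=x_{ff'}x_{f'}$ and $x_{f'}\cdot x_{q'}x_q=x_{f'}x_{ff'}x_q=x_{f'}x_f$. By Lemma~\ref{la:complex}, the map $\kappa\mapsto x_e\kappa x_e$ is therefore induced by $t\mapsto jt$ on paths.

Choose an isometric embedding $\iota\colon Y\to X$ contained in $s$. By Lemma \ref{la:pin} and Proposition~\ref{pr:zero}, $F_\iota$ is exact, so every element of $K_p$ is represented by a loop in $F_\iota$. There our map is $\iota\oplus x\mapsto j\iota\oplus x$, which preserves the labels of loops by Lemma \ref{la:mu}(iii). So $K_p\to K_e$ is the identity of $\GW$.
\end{proof}

\section{Linear relations}\label{sec:lin}

In this section $Q$ is any division ring, $V$ and $Y$ are vector spaces of dimensions $n$ and $r$, and $m:=n-r$. The projections of $\Rel(V)$ are the relations $\{(v,w)\in U\times U\colon v-w\in N\}$, for subspaces $N\sub U\sub V$. Those of \emph{rank} $\dim U/N=r$ are the projections of one $\gD$-class $D$. Define $F(Y,V)$ as in Definition \ref{def:frames}, using linear relations. The proof of Lemma \ref{la:cover} shows that it is a regular cover of $\C(D)$ with group $\GL(Y)$.

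A subspace $s\sub Y\oplus V$ is a frame when it projects onto $Y$ and $s\cap Y=0$. There is an edge $[s,t]$ when $s\cap t$ and $s+t$ are frames. The triangles on this edge are $(s,b,t)$ and $(t,b,s)$, where
\[
b=N+\bigl(t\cap(Y\oplus U)\bigr)\qquad\text{and}\qquad N\sub s\sub Y\oplus U.
\]
We need three special cases:
\begin{enumerate}[label=\textsf{(T\arabic*)}]
\item\label{T1} $b=s+t$, with $N=s\cap V$ and $U=V$;
\item\label{T2} $b=s\cap t$, with $N=0$ and $U$ the image of $s$;
\item\label{T3} any $b$ with $t\sub b\sub s$, with $N=b\cap V$ and $U=V$.
\end{enumerate}
Every triangle satisfies $s\cap t\sub b=(s\cap b)+(b\cap t)$. Hence the labelling $\omega[s,t]:=\dim s/(s\cap t)$ vanishes on triangles. In this section, `ample' and `exact' refer to this $\Z$-valued labelling.

\begin{prop}\label{pr:lin}
Let $\iota\colon Y_0\to V$ be an injective linear map defined on a subspace $Y_0\sub Y$. The full subcomplex $F_\iota$ on the frames containing $\iota$ is ample if $m\geq1$, and is exact if $m\geq2$.
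\end{prop}

\begin{proof}
We use induction on $\dim Y/Y_0$, for all $V$ at once. If $Y_0=Y$, then $\iota$ is the least frame in $F_\iota$, and we contract the edges $[\iota,s]$. By \ref{T3}, $[t,s]=1$ whenever $t\sub s$. By \ref{T1} and \ref{T3}, the fundamental group is generated by the edges $[s,t]$ with $t$ a hyperplane of $s$. Call a frame $a\supseteq\iota$ of dimension $r+1$ an \emph{atom}. For any atom $a$ with $a+t=s$, \ref{T1} and \ref{T2} give
\[
[s,t]=[a,s][s,t]=[a,t]=[a,\iota][\iota,t]=[a,\iota].
\]
So the edges $[a,\iota]$ generate, and each has label $1$. This proves that $F_\iota$ is ample if $m\geq1$.

Suppose $a\neq a'$ are atoms and $s=a+a'$ is a frame. Taking $t$ to be a third atom in $s$, we obtain $[a,\iota]=[a',\iota]$. Atoms correspond to the lines of $V$ outside $Y\iota$, and the sum of two of them is a frame if their lines have distinct images in $V/Y\iota$. For $m\geq2$, any two atoms are related in this way to a third. So the group is cyclic, and $F_\iota$ is exact.

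Now let $e\in Y\setminus Y_0$. Cover $F_\iota$ by the $F_{\iota_v}$, where $\iota_v$ extends $\iota$ by $e\mapsto v\notin Y_0\iota$. Since frames meet $Y$ trivially, pieces with $v\neq v'$ can meet only if $v,v'$ are independent modulo $Y_0\iota$. Suppose $v_0,\ldots,v_k$ are independent modulo $Y_0\iota$, with $k\leq m$, and let $J$ be the span of the $v_i-v_0$. The intersection of their pieces has the same labelled $1$-skeleton as the subcomplex of $F(Y,V/J)$ defined by $\iota_{v_0}$. So it is non-empty, and by induction it is ample when $k=1$ and $m\geq2$.

Thus the nerve has the same $1$-skeleton as the independence complex of a matroid of rank $n-\dim Y_0\geq m+1$, and contains its $m$-skeleton. Such a complex is $(m-1)$-connected \cite{Bj}, and Lemma \ref{la:glue} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
The labelling is invariant under $\GL(Y)$, so it descends to $\C(D)$. We obtain a homomorphism $\GI\to\Z\times\GL(Y)$, which is bijective by Proposition \ref{pr:lin} with $Y_0=0$. The loops $[s,t][t,s]$ lie in the factor $\Z$, and have label $1$ when $t$ is a hyperplane of $s$. So $\GP\cong\GL(Y)$.
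\end{proof}

\section{Applications, remarks and open problems}\label{sec:conc}

We begin by recording what Theorem \ref{thm:main} gives in some familiar cases.

\begin{cor}
With the notation of Theorem \ref{thm:main}, suppose $Y\neq0$.
\begin{enumerate}
\item If $X$ is a real symplectic space, then $\GP$ contains the universal covering group of $\Sp(Y)$ with index $4$. Neither $\GP$ nor $\GI$ splits over $\Sp(Y)$.
\item If $X$ is symplectic over $\mathbb F_q$, then $\GP$ is $\Z_2\times\Z_2\times\Sp(Y)$ when $q\equiv1\pmod4$, and is $\Z_4\times\Sp(Y)$ when $q\equiv3\pmod4$.
\item If $X$ is orthogonal, then $\GP\cong\mathsf O(Y)$ and $\GI\cong\{(k,g)\in\Z\times\mathsf O(Y)\colon\det g=(-1)^k\}$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{la:mu}(i), the cohomology class of $\tau(s,gs,ghs)$ does not depend on the Lagrangian $s$ of $Y^-\oplus Y$. For symplectic $Y$, take $s=\ell\oplus\ell$, where $\ell$ is a Lagrangian of $Y$. This gives, up to sign, the usual Maslov cocycle $\tau(\ell,g\ell,gh\ell)$, where $g\ell:=\ell g^{-1}$.

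Over $\mathbb R$ we have $\W=\Z$, and this extension contains the universal covering group as a normal subgroup of index $4$ \cite[Section 1.9]{LV}. That subgroup is perfect and meets $\W$ non-trivially, so the extension does not split. A splitting of $\GI$ would induce one of $\GP$. This proves (i).

Over any field the Maslov cocycle is cohomologous to one with values in the square of the fundamental ideal of $\W$ \cite{PPS}. For $\mathbb F_q$ this ideal is zero, and $\W$ is $\Z_2\times\Z_2$ or $\Z_4$ as stated. This proves (ii).

In the orthogonal case $\W=0$, and the rank identifies $\GW$ with $2\Z$. Since $\det g=(-1)^{d(1,g)}$, the map $(a,g)\mapsto(a+d(1,g),g)$ is the isomorphism required in (iii).
\end{proof}

In the same way, over a non-archimedean local field of characteristic not $2$, pushing out $\GP$ along the Weil index $\W\to\mathbb C^\times$ gives the extension of $\Sp(Y)$ that carries the Weil representation; see \cite{LV}.

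Next we return to the partition monoid. Let $X=\mathbb R^n\times\mathbb R^n$ with its standard symplectic form, and think of the two coordinates at a point as a potential and a current. A partition defines a Lagrangian relation on $X$: on each block the potential is constant, and the total current entering equals the total current leaving. This is the `ideal wires' representation of Baez and Fong \cite{BF}. It embeds $\mathcal P_n$ in $\LR(X)$ as a regular $*$-monoid, taking rank $r$ to corank $n-r$.

For $\mathcal P_n$ and $r\leq n-2$, the kernel of $\GI\to\GP$ is infinite cyclic by \cite{EGMR}. By Lemma \ref{la:complex} it is generated by conjugates of the loops $[p,q][q,p]$. In $\LR(X)$ these have labels in $\Z\hyp$. The label is $\hyp$ itself when $q$ is obtained from $p$ by merging a non-transversal class of its kernel with another class. So the group $\Z$ of \cite{EGMR} maps isomorphically onto the kernel in
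\[
0\longrightarrow\Z\hyp\longrightarrow\GW\longrightarrow\W\longrightarrow0.
\]
In this sense floating components are hyperbolic planes, and passing from $\IG(E)$ to $\PG(P)$ corresponds to passing from the Grothendieck--Witt group to the Witt group.

Our treatment of Lagrangian relations uses the hypothesis on the characteristic in several places, for instance in \ref{H1} and Lemma \ref{la:witt}.

\begin{prob}
Determine the groups $\GI$ and $\GP$ for Lagrangian relations in characteristic $2$, including those defined by quadratic forms.
\end{prob}

For $\mathcal P_n$ and $\LR(X)$, the universal twisting accounts for all the regular $\gD$-classes of $\IG(E)$ other than the top two. No such statement holds for every semigroup, since the maximal subgroups can be arbitrary.

\begin{prob}
Find general conditions on $S$ and $D$ under which the map $\IG(E)\to S^\Psi$ is injective on the regular $\gD$-class over $D$.
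\end{prob}

\end{document}
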